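\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\def\eps{\varepsilon}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathcal C}
\def\F{\mathcal F}
\def\cH{\mathcal H}
\def\R{\mathcal R}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}

\begin{document}
\title{A directed Hajnal--Szemer\'edi theorem for digraphs of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Treglown proved that if $T$ is a tournament on $r$ vertices, $r$ divides $n$ and $n\geq n_0(r)$,
then every digraph on $n$ vertices with minimum in- and outdegree at least $(1-1/r)n$ has a perfect
$T$-packing. We show that once $r$ exceeds an absolute constant, this holds for \emph{every}
multiple $n$ of $r$. Moreover, minimum total degree $2(1-1/r)n-1$ suffices, and the vertex set can
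be split into $r$-sets each of which contains every tournament on $r$ vertices. The degree bound is
best possible. It follows that $n_0$ can be taken independent of $r$, both in Treglown's theorem
and in its strengthening by Czygrinow, DeBiasio, Molla and Treglown. The proof is a recolouring
argument and does not use the regularity lemma.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Perfect packings in undirected graphs}
A \emph{perfect $H$-packing} in a (di)graph $G$ is a family of disjoint copies of $H$ that covers
$V(G)$. The basic result on such packings is the following.

\begin{thm}[Hajnal and Szemer\'edi~\cite{hs}]\label{hs}
If $r$ divides $n$, then every graph on $n$ vertices with minimum degree at least $(1-1/r)n$ has a
perfect $K_r$-packing.
\end{thm}

Here nothing is assumed about the relative sizes of $r$ and $n$. Short proofs have been found by
Kierstead and Kostochka~\cite{kk} and by DeBiasio~\cite{deb}.

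\subsection{Packing tournaments in directed graphs}
Our digraphs have no loops and at most one edge in each direction between two vertices. We write
$\delta^0(G)$ for the least in- or outdegree in $G$, and $\delta(G)$ for the least value of
$d^+(v)+d^-(v)$. Treglown gave a directed version of Theorem~\ref{hs} for large digraphs.

\begin{thm}[Treglown~\cite{treg}]\label{treg}
For each $r\geq3$ there is an $n_0(r)$ with the following property. If $T$ is a tournament on $r$
vertices, $r$ divides $n\geq n_0(r)$, and $G$ is a digraph on $n$ vertices with
$\delta^0(G)\geq(1-1/r)n$, then $G$ has a perfect $T$-packing.
\end{thm}

He asked whether the weaker condition $\delta(G)\geq2(1-1/r)n-1$ suffices, for all $n$, whenever
$T$ is not the cyclic triangle. (That exception is forced by an example of Wang~\cite{wang}.) A
corresponding conjecture for multigraphs was made by Czygrinow, DeBiasio, Kierstead and
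Molla~\cite{cdkm}. Call a set of $r$ vertices of $G$ \emph{universal} if it spans a copy of every
tournament on $r$ vertices.

\begin{thm}[Czygrinow, DeBiasio, Molla and Treglown~\cite{cdmt}]\label{cdmt}
For each $r\geq4$ there is an $n_0(r)$ with the following property. If $r$ divides $n\geq n_0(r)$
and $G$ is a digraph on $n$ vertices with $\delta(G)\geq2(1-1/r)n-1$, then $V(G)$ can be
partitioned into universal $r$-sets.
\end{thm}

The proofs of Theorems~\ref{treg} and~\ref{cdmt} use the removal lemma and the regularity lemma
respectively, and so need $n$ to be extremely large compared with $r$. For \emph{transitive}
tournaments no lower bound on $n$ is needed~\cite{cdkm}. Indeed Chang, DeBiasio, Kierstead, Wei and
Yan~\cite{cdkwy} recently reduced that case to Theorem~\ref{hs}, by an argument with feedback arc
sets which relies on transitivity. Our main result removes the lower bound on $n$ for all but
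finitely many tournaments.

\begin{thm}\label{main}
There is an absolute constant $r_0$ such that the following holds for every $r\geq r_0$ and every
multiple $n$ of $r$. If $G$ is a digraph on $n$ vertices with
$$\delta(G)\geq2(1-1/r)n-1,$$
then $V(G)$ can be partitioned into universal $r$-sets.
\end{thm}

The bound is tight for all $n$ and $r$. Indeed, delete from the complete digraph all edges inside a
set of $n/r+1$ vertices. The result has $\delta=2(1-1/r)n-2$ and $\delta^0=(1-1/r)n-1$, and it has
no perfect packing by tournaments of order $r$.

\begin{cor}\label{cor}
In Theorems~\ref{treg} and~\ref{cdmt}, the number $n_0$ can be chosen independently of $r$.
\end{cor}

\subsection{Equitable colourings with small trees}
We obtain Theorem~\ref{main} from a result about the missing edges of $G$. Throughout, a
\emph{multigraph} has no loops and at most two edges between any two vertices. A double edge counts
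as a cycle.

\begin{thm}\label{colour}
Let $r$ be sufficiently large and let $k\geq1$ be arbitrary. Suppose that $M$ is a multigraph on
$rk$ vertices with $\Delta(M)\leq2k-1$. Then $V(M)$ can be partitioned into $k$ induced forests of
order $r$, each of which has at most $r/10$ vertices in components of order greater than
$3r^{1/4}$.
\end{thm}

For simple graphs, an equitable partition into $k$ induced forests was recently obtained by Gao and
Shan~\cite{gs}. Forests alone do not suffice for our purpose, since a tournament need not contain
every spanning oriented forest. Most of our work goes into controlling the components.

\section{Overview of the proof and organisation of the paper}
\subsection{Outline of the proof of Theorem~\ref{colour}}
We first show that $M$ has some equitable partition into forests. We then take one that minimises a
potential which penalises large components. Suppose that a class $S$ has many vertices in large
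components. Removing a central vertex of such a component lowers the potential considerably. On the
other hand, adding a vertex to a class to which it sends at most one edge raises the potential only
slightly. So it is enough to restore the class sizes cheaply by operations of this kind.

\smallskip
\noindent{\bf Filling the gap in $S$.}
We prove that almost every class can pass one unit of its size to $S$ by a bounded number of
operations. Otherwise the edges between $S$ and many other classes are so rigidly arranged that $S$
can be improved by a direct exchange.

\smallskip
\noindent{\bf Moving the surplus.}
The removed vertex makes some other class too large. As in~\cite{kk}, we study the family of
classes to which this surplus can be moved, and we show that it grows geometrically. Reaching a
positive proportion of the classes may take about $\log k$ rounds, which is too many when $k$ is
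very large. We therefore use a second potential, for which all but a bounded number of rounds have
negligible cost.

\subsection{Organisation of the paper}
Section~\ref{prelim} contains notation and simple facts. In Section~\ref{derive} we deduce
Theorem~\ref{main} from Theorem~\ref{colour} and an embedding lemma. The initial partition is
constructed in Section~\ref{secforest}, and bounded $k$ is treated in Section~\ref{secfew}. The two
steps above are carried out in Sections~\ref{sectransfer} and~\ref{secsearch}. We prove the
embedding lemma in Section~\ref{secembed}.

\section{Notation and preliminaries}\label{prelim}
\subsection{Definitions and notation}
We write $x^+:=\max\{x,0\}$. Constants in a hierarchy $a\ll b$ are chosen from right to left.

In this section and in Sections~\ref{secforest}--\ref{secsearch}, $M$ is a multigraph with
$\Delta(M)\leq2k-1$ on a set $V$ of $n=rk$ vertices. We write $\mu(uv)$ for the number of edges
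between $u$ and $v$. The quantities $d(v,X)$, $e(X)$ and $e(X,Y)$ count edges with multiplicity. A
\emph{forest} is a subset of $V$ that induces no cycle. A \emph{colouring} is a partition of $V$
into $k$ labelled forests, its \emph{classes}. It is \emph{equitable} if every class has $r$
vertices. A vertex $v$ is \emph{cheap} to a set $W$ if $d(v,W)\leq1$. The next fact is immediate
from the bound on $\Delta(M)$.

\begin{fact}\label{degree}
Suppose that $v$ is cheap to at most $t$ classes of a colouring. Then $\sum_W(d(v,W)-2)^+\leq2t$.
Hence $d(v,W)\neq2$ for at most $3t$ classes $W$, and $v$ sends at most $6t$ edges to these
classes.
\end{fact}

\subsection{Insertions and moves}
An \emph{insertion} adds an uncoloured vertex to a class to which it is currently cheap. The class
remains a forest. Given a colouring, a \emph{move} is a set $Q\subseteq V$, together with a
\emph{target} class for each vertex of $Q$, such that after all of $Q$ is uncoloured its vertices
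can be inserted into their targets in some order. The target of a vertex may be its own class.

\begin{fact}\label{union}
If $Q$ and $Q'$ are disjoint moves, and no edge joins a vertex of $Q$ to a vertex of $Q'$ with the
same target, then $Q\cup Q'$ is a move.
\end{fact}

\subsection{The potential of a forest}
Set $K:=\lceil r^{1/4}\rceil$ and $\beta:=1/100$. A component of a forest is \emph{big} if it has
more than $K$ vertices. For a forest $W$ let
$$\Phi(W):=\sum_{C}(|C|-K)^+,$$
where $C$ runs over the components of $W$.

\begin{fact}\label{phi}
\begin{itemize}
\item[(i)] An insertion raises $\Phi$ by at most $1$.
\item[(ii)] Deleting a vertex or an edge does not raise $\Phi$. It lowers $\Phi$ if the vertex or
edge lies in a big component.
\item[(iii)] Let $0<g\leq K$ and let $c$ lie in a component $C$ with $|C|\geq K+g$. If all
components of $C-c$ have at most $|C|-g$ vertices, then deleting $c$ lowers $\Phi$ by at least $g$.
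\end{itemize}
\end{fact}
\begin{proof}
Parts (i) and (ii) are clear. In (iii), $\Phi(C-c)\leq|C|-g-K$ if at most one component of $C-c$ is
big, and $\Phi(C-c)\leq|C|-2K$ otherwise.
\end{proof}

A class $S$ of an equitable colouring is \emph{bad} if $\Phi(S)\geq\beta r$. Then $S$ has a
component $C$ with $|C|\geq(1+\beta)K$. Fix a vertex $c\in C$ such that all components of $C-c$
have at most $|C|/2$ vertices, and call it the \emph{centre} of $S$. For large $r$ the centre has
at least two neighbours in $S$, and deleting it lowers $\Phi(S)$ by at least $\beta K$.

\section{Deriving Theorem~\ref{main} from the auxiliary results}\label{derive}
Besides Theorem~\ref{colour} we need the following lemma, which is proved in
Section~\ref{secembed}.

\begin{lemma}\label{embed}
Let $r$ be sufficiently large. Let $F$ be an oriented forest on $r$ vertices, at most $r/10$ of
which lie in components of order greater than $3r^{1/4}$. Then every tournament on $r$ vertices
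contains $F$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k:=n/r$, let $D$ be the complement of $G$, and obtain $M$ from $D$ by forgetting orientations.
Then $\Delta(M)\leq2(n-1)-\delta(G)\leq2k-1$. Let $W$ be a part of the partition given by
Theorem~\ref{colour}, and let $T$ be a tournament on $r$ vertices. Apply Lemma~\ref{embed} to the
oriented forest $D[W]$ and the reverse of $T$. This identifies $W$ with $V(T)$ in such a way that
no edge of $T$ is an edge of $D$. Thus $T\subseteq G[W]$.
\end{proof}

For Corollary~\ref{cor}, take the maximum of the numbers $n_0(r)$ over $r<r_0$.

\section{Equitable colourings with forests}\label{secforest}
\begin{lemma}\label{forest}
For all $r$ and $k$, the multigraph $M$ has an equitable colouring.
\end{lemma}

We use nested partitions in the style of Lov\'asz~\cite{lov}. From DeBiasio's proof of
Theorem~\ref{hs}~\cite{deb} we borrow the idea of finding, by exchanges, one class that is shared
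between two sides of a cut.

Call a sequence of disjoint sets $L_1,\dots,L_m\subseteq V$ \emph{layered} if
$d(v,L_i\cup\dots\cup L_j)\leq2(j-i)+1$ whenever $v\in L_i$ and $i\leq j$.

\begin{lemma}\label{layer}
Let $L_1,\dots,L_m$ be layered and $|L_1|\leq r$.
\begin{itemize}
\item[(i)] If $|L_2\cup\dots\cup L_j|>(j-1)r$, then there is a forest $S$ of size $r$ with
$L_1\subseteq S\subseteq L_1\cup\dots\cup L_j$.
\item[(ii)] If $|L_1\cup\dots\cup L_j|\leq jr$ for all $j$, with equality for $j=m$, then
$L_1\cup\dots\cup L_m$ can be partitioned into $m$ forests of size $r$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Go through $L_1\cup\dots\cup L_j$ layer by layer, accepting each vertex that creates no cycle
with the vertices accepted so far. All of $L_1$ is accepted. It suffices to show that the final
forest $S$ has at least $r$ vertices. Each rejected vertex sends two edges to earlier vertices in a
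single component of $S$; assign it to that component.

Consider a component with $t$ vertices, $p$ of them outside $L_1$. Its vertices send at most
$(2j-1)t-2p$ edges to later vertices, and $t-1$ of these edges lie inside the component. So the
number of vertices assigned to it is at most $\lfloor((2j-2)t-2p+1)/2\rfloor=(j-1)t-p$. Summing
gives $|L_2\cup\dots\cup L_j|\leq(j-1)|S|$, so $|S|>r$.

(ii) If $|L_1|=r$, let $S:=L_1$. Otherwise obtain $S$ from (i) with $j$ as small as possible. (The
hypothesis of (i) holds for $j=m$.) In both cases $|(L_2\cup\dots\cup L_i)\setminus S|\leq(i-1)r$
for all $i$. Now apply induction to $L_2\setminus S,\dots,L_m\setminus S$.
\end{proof}

A vertex $w\notin S$ is \emph{free for $S$} if it sends at most one edge to each component of
$M[S]$. In that case $w$ lies on no cycle in $S+w$.

\begin{lemma}\label{free}
Let $S\subseteq A\subseteq V$ and $\Delta(M[A])\leq2j-1$. Suppose that $j|S|<|A|$, or that
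$j|S|\leq|A|$ and $S$ is not a forest. Then some vertex of $A$ is free for $S$.
\end{lemma}
\begin{proof}
Let $C$ be a component of $M[S]$. At most $\lfloor((2j-1)|C|-2e(C))/2\rfloor$ vertices of
$A\setminus S$ send two or more edges to $C$. This number is at most $(j-1)|C|$, and it is smaller
if $C$ contains a cycle. Now sum over $C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{forest}]
We use induction on $k$; the case $k=0$ is trivial. Put $A_k:=V$. Given $A_j$, choose
$A_{j-1}\subseteq A_j$ to minimise $e(A_{j-1})-(2j-5/2)|A_{j-1}|$. Then $A_0=\emptyset$, and for
$1\leq j\leq k$,
$$\Delta(M[A_j])\leq2j-1\qquad\text{and}\qquad d(v,A_{j-1})\geq2j-2\ \text{ for all }v\in A_j\setminus A_{j-1}.$$
Let $s_j:=jr-|A_j|$, and let $b<k$ be largest with $s_b\leq0$. Put $B:=A_b$, $s:=-s_b$,
$h:=s_{b+1}$ and $L_i:=A_{b+i}\setminus A_{b+i-1}$. Then $L_1,\dots,L_{k-b}$ is layered,
$s_j\geq0$ for $j>b$, and $|L_1|+s+h=r$.

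Call $P\subseteq V\setminus B$ \emph{completable} if there is a set $R\subseteq B$ of size $s$, a
\emph{completion}, such that $P\cup R$ is a forest. Since $(b+1)(r-h)\leq|A_{b+1}|$, repeated use
of Lemma~\ref{free} in $A_{b+1}$ shows that $L_1$ is completable. For $1\leq t\leq h$ let $j(t)$ be
the least $j>b$ with $s_j\leq h-t$. This exists as $s_k=0$, and it is non-decreasing in $t$.

We claim that there are distinct vertices $x_t\in A_{j(t)}\setminus A_{b+1}$ such that
$L_1\cup\{x_1,\dots,x_h\}$ is completable. We may assume that $h\geq1$. Since $s_{j(1)}<h$,
Lemma~\ref{layer}(i) gives distinct $y_1,\dots,y_h\in A_{j(1)}\setminus A_{b+1}$ that form a forest
with $L_1$. If this forest is completable, the claim holds. Otherwise let $t_0$ be least such that
$L_1\cup\{y_1,\dots,y_{t_0}\}$ is not completable. Put $y:=y_{t_0}$, and $x_t:=y_t$ for $t<t_0$.

Let $t_0\leq t\leq h$. Suppose that $P:=L_1\cup\{x_1,\dots,x_{t-1}\}$ is completable, that
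$y\notin P$, and that $P+y$ is a forest. Choose a completion $R$ of $P$ such that $S:=(P\cup R)+y$
has as few cycles as possible. There is at least one cycle, since $P+y$ is not completable. With
$j:=j(t)$ we have $S\subseteq A_j$ and $j|S|=j(r-h+t)\leq j(r-s_j)\leq|A_j|$. So some $w\in A_j$ is
free for $S$. Every cycle in $S$ meets $R$; let $x\in R$ lie on one. If $w\in B$, then $R-x+w$ is a
better completion than $R$. So $w\notin B$, and we set $x_t:=w$. Then $P+w$ is completable and
$P+w+y$ is a forest, so we can continue. This proves the claim.

Let $S$ be the union of $L_1\cup\{x_1,\dots,x_h\}$ and a completion. It is a forest of size $r$.
The set $B\setminus S$ has $br$ vertices, so by induction it splits into $b$ forests of size $r$.
For $j>b$, at least $h-s_j$ of the $x_t$ lie in $A_j$. Hence
$|A_j\setminus(A_{b+1}\cup S)|\leq(j-b-1)r$, with equality for $j=k$. Lemma~\ref{layer}(ii),
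applied to $L_2\setminus S,\dots,L_{k-b}\setminus S$, provides the remaining classes.
\end{proof}

\section{The case of few classes}\label{secfew}
The parity count of `vital' edges in the next proof is adapted from~\cite{cdkm}.

\begin{lemma}\label{few}
Let $1/r\ll1/k$. An equitable colouring that minimises $\sum_W\Phi(W)$ has no bad class.
\end{lemma}
\begin{proof}
Suppose that $S$ is bad. Define $N_0:=1$, $N_{t+1}:=2k(N_t+1)$, $m_k:=1$ and
$m_t:=km_{t+1}+2kN_{t+1}$ for $0\leq t<k$. A \emph{shift from $W$} is a move that lowers $|W|$ by
one, raises $|S|$ by one and preserves the other class sizes. Let $\A_t$ be the set of classes
$W\neq S$ such that every set of at most $m_t$ vertices is avoided by a shift from $W$ of size at
most $N_t$. These families increase with $t$, so $\A_t=\A_{t+1}=:\A$ for some $t<k$.

Let $B$ be the union of the $b:=k-1-|\A|$ classes outside $\A\cup\{S\}$. There is a set $X_0$ of at
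most $km_{t+1}$ vertices that meets every shift of size at most $N_{t+1}$ from any of these
classes. For $u\in S$ put $a(u):=\sum_{W\in\A}(2-d(u,W))^+$. Then
\begin{equation}\label{cap}
d(u,B)\leq2b+1+a(u)-d(u,S).
\end{equation}
An edge $uy$ with $u\in S$ and $y\in B$ is \emph{vital} if $a(u)<d(u,S)$, or if $a(u)=d(u,S)$ and
$\mu(uy)=2$. By (\ref{cap}) and parity, each $u\in S$ lies on at most $2b$ vital edges.

We claim that each $y\in B$ which is neither in nor adjacent to $X_0$ lies on at least two vital
edges. Suppose not, and let $P\subseteq S$ consist of the vertices joined to $y$ by non-vital
edges. Uncolour $P+y$. Go through $P$, inserting each vertex into a class of $\A$ if this is
possible. If it is impossible for $u$, then at least $a(u)\geq d(u,S)$ neighbours of $u$ in $S$
have already been inserted. So all its neighbours have left $S$, $a(u)=d(u,S)$ and $\mu(uy)=1$. We
can therefore insert $y$ into $S$, followed by all such $u$.

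For each vertex of $P$ that went to some $W\in\A$, we now add a shift from $W$ of size at most
$N_t$. By the choice of $m_t$, it can be chosen to avoid $X_0$, all vertices used so far and all
their neighbours. By Fact~\ref{union} we obtain a shift from the class of $y$. It has size at most
$N_{t+1}$ and avoids $X_0$, a contradiction. This proves the claim.

So there are at least $2br-4k|X_0|$ vital edges. By (\ref{cap}), at most $4k|X_0|$ vertices
$u\in S$ have both $a(u)=0$ and $d(u,S)\geq2$.

Let $g:=N_k+2$. Root the component $C$ containing the centre of $S$ at the centre. Since
$\Delta(M)<2k$, at least $|C|/(2kg)>4k|X_0|$ vertices of $C$ have $g$ or more descendants,
themselves included. Each of them has at least two neighbours in $S$, so one of them, say $u$, has
$a(u)>0$. Move $u$ to a class $W\in\A$ to which it is cheap, and add a shift from $W$ of size at
most $N_t$ that avoids $u$ and its neighbours. The result is equitable. By Fact~\ref{phi}, the sum
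$\sum_W\Phi(W)$ has dropped by at least $g-N_t-1>0$, a contradiction.
\end{proof}

\section{The transfer lemma}\label{sectransfer}
In this section we fix an equitable colouring that minimises $\sum_W\psi(\Phi(W))$ for some
strictly increasing function $\psi$, and a bad class $S$. For a class $W\neq S$, a
\emph{$W$-transfer} is a move such that:
\begin{itemize}
\item it contains exactly one vertex of $W$, its \emph{start}, and no vertex has target $W$;
\item $S$ receives one more vertex than it loses, and no vertex of $S$ has target $S$;
\item every other class receives as many vertices as it loses.
\end{itemize}
Note that a transfer meets each of its targets other than $S$.

A set $X\subseteq V$ is \emph{$\eta$-small} if $|X|\leq\eta n$ and $|X\cap S|\leq\eta r$. Let
$\A(X,\eta)$ be the set of classes $W\neq S$ with the following property: for every family $\F$ of
at most $\eta k$ classes other than $S$ and $W$, some $W$-transfer of size at most $1/\eta$ avoids
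$X\cup\bigcup\F$. This set can only grow when $X$ or $\eta$ is made smaller.

\begin{lemma}\label{transfer}
Let $1/k,1/r\ll\eta\ll\eps\leq1$. For every $\eta$-small set $X$, all but at most $\eps k$ of the
classes other than $S$ lie in $\A(X,\eta)$.
\end{lemma}
\begin{proof}
Choose $\delta\ll\lambda\ll\rho\ll\gamma\ll\eps,\beta$. Let $f(\nu)$ be the minimum of
$|\A(X,\nu)|$ over all $\nu$-small sets $X$. It does not decrease as $\nu$ decreases. Put
$\nu_0:=\delta^2$ and $\nu_{j+1}:=\nu_j^3$. For some $j\leq1/\delta$ we have
$f(\nu_{j+1})\leq f(\nu_j)+\delta k$. Write $\nu:=\nu_j$ and $\nu':=\nu_{j+1}$. We may assume that
$\eta\leq\nu'$.

Let $X_0$ be a $\nu'$-small set for which $\A:=\A(X_0,\nu')$ has size $f(\nu')$. Then:
\begin{itemize}
\item[($*$)] If $X\supseteq X_0$ is $\nu$-small, then for all but at most $\delta k$ classes
$W\in\A$ some $W$-transfer of size at most $1/\nu$ avoids $X$.
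\end{itemize}
Let $\B$ be the family of classes outside $\A\cup\{S\}$, and put $b:=|\B|$ and $B:=\bigcup\B$. It
suffices to show that $b\leq\eps k$, so suppose that $b>\eps k$. Each $W\in\B$ has a family $\F_W$
of at most $\nu'k$ classes other than $S$ and $W$ such that:
\begin{itemize}
\item[($**$)] No $W$-transfer of size at most $1/\nu'$ avoids $X_0\cup\bigcup\F_W$.
\end{itemize}
Call a vertex \emph{rigid} if it is cheap to at most $\delta k$ classes of $\A$. Every rigid vertex
$v$ satisfies
\begin{equation}\label{rigid}
d(v,B)\leq2k-1-2(k-1-b-\delta k)\leq2b+3\delta k.
\end{equation}
Let $U$ be the set of rigid vertices of $S$.

\begin{claim}\label{c1}
Every $y\in B\setminus X_0$ is rigid. If, in addition, $y$ has no neighbour in $X_0\cap S$ and
$d(y,S)\leq1/\delta$, then $d(y,U)\geq2$.
\end{claim}
\begin{proof}
Let $y\in W\in\B$ and $X_1:=X_0\cup W\cup\bigcup\F_W$. If $y$ is not rigid, then ($*$) gives a
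class $W'$ to which $y$ is cheap and a $W'$-transfer avoiding $X_1$. Adding $y$ with target $W'$
contradicts ($**$).

For the second assertion, suppose that $d(y,U)\leq1$. Let $w_1,\dots,w_t$ be the neighbours of $y$
in $S\setminus U$. We choose in turn classes $W_i$ to which $w_i$ is cheap, and $W_i$-transfers
$Q_i$ of size at most $1/\nu$. Put $P_i:=\{y,w_1,\dots,w_t\}\cup Q_1\cup\dots\cup Q_{i-1}$. We
require $Q_i$ to avoid $X_1\cup P_i$, all neighbours of $P_i$ outside $S$, and all classes other
than $S$ that meet $P_i$. These vertices form a $\nu$-small set, so ($*$) allows this choice.

Now send $y$ to $S$ and each $w_i$ to $W_i$, and perform every $Q_i$. By Fact~\ref{union} this is a
$W$-transfer. Its size is at most $1+t+t/\nu\leq1/\nu'$, contrary to ($**$).
\end{proof}

The second assertion of Claim~\ref{c1} applies to all but $3\delta n$ vertices of $B$. So by
(\ref{rigid}),
$$2br-6\delta n\leq e(U,B)\leq2b|U|+3\delta n.$$
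Hence $|S\setminus U|\leq5\delta r/\eps$. It follows that
$\sum_{u\in S}(d(u,B)-2b)^+\leq13\delta n/\eps$, while $\sum_{y\in B}(2-d(y,S))^+\leq6\delta n$.
Since $\sum_{u\in S}(d(u,B)-2b)=\sum_{y\in B}(d(y,S)-2)$, we obtain
\begin{equation}\label{balance}
\sum_{u\in S}|d(u,B)-2b|+\sum_{y\in B}|d(y,S)-2|\leq\lambda n.
\end{equation}
Call $y\in B\setminus X_0$ \emph{tight} if $d(y,S)=2$ and $y$ has no neighbour in $X_0\cap S$. By
(\ref{balance}), at most $4\lambda n$ edges join $S$ to vertices of $B$ that are not tight.

\begin{claim}\label{c2}
$\sum_{u\in S}\sum_{W\in\B}|d(u,W)-2|\leq\gamma n$.
\end{claim}
\begin{proof}
Let $u\in S$ and $W\in\B$. Two tight neighbours $z,z'\in W$ of $u$ can both be inserted into $S-u$
if they are non-adjacent. The same holds if $\mu(uz')=2$, by inserting $z'$ second. As $W$ contains
no triangle, any set of tight neighbours in $W$ that receives at least three edges from $u$
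contains such a pair. For each $u$ and $W$, fix a maximal family of disjoint such pairs, and call
the resulting triples $(u,z,z')$ \emph{forks in $W$}. The number of forks for given $u$ and $W$ is
at least $(t-2)/4$, where $t$ counts the edges from $u$ to tight vertices of $W$. There are at most
$r$ forks in each class. A vertex of $S$ lies in at most $k$ forks, and a vertex of $B$ in at most
two.

Define a flow on $S\cup\B$ by sending $(2-d(u,W))^+$ from $u$ to $W$, and $(d(u,W)-2)^+$ from $W$
to $u$. By (\ref{balance}), the inflow and outflow of any set of nodes differ by at most
$\lambda n$. Delete nodes one at a time, for as long as possible, by the following rules.
\begin{itemize}
\item Delete $u\in S$ if it is cheap to fewer than $\rho k$ remaining classes.
\item Delete $W\in\B$ if fewer than $\rho r$ forks in $W$ have their first vertex remaining.
\end{itemize}

Suppose first that every node is deleted, and order the nodes by time of deletion. The flow from
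earlier to later nodes is at most $2\rho n+4\rho n+4\lambda n\leq7\rho n$ in total. So the flow
into any initial segment is at most $8\rho n$. Split the order into $m:=\lceil\rho^{-1/2}\rceil$
intervals, each with at most $2r/m$ vertices of $S$. The total flow from vertices to classes in the
same interval is at most $4n/m$. Thus
$$\sum_{u,W}(2-d(u,W))^+\leq4n/m+7\rho n+8\rho mn\leq\gamma n/3,$$
and the claim follows from (\ref{balance}).

Suppose instead that some node remains. Then both a vertex and a class remain. Call a fork
$(u,z,z')$ in $W$ \emph{live} if $u$ and $W$ remain. Its \emph{successors} are the live forks in
classes to which $u$ is cheap. There are between $\rho^2n$ and $n$ live forks, and each has at
least $\rho^2n$ successors. Say that two forks \emph{clash} if they are in the same class, if their
vertices in $S$ are equal or adjacent, or if an edge joins their pairs in $B$. Since $e(S)<r$, at
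most $n(r+11k)$ ordered pairs of forks clash.

Fix $\ell=\ell(\rho)$ with $(\ell+1)(1-\rho^2)^{\ell-1}<1/2$. Choose live forks $f_0,\dots,f_\ell$
independently and uniformly at random, and let $W_0$ be the class of $f_0$. As
$1/k,1/r,\nu'\ll\rho$, the following all hold with positive probability: no two of these forks
clash, none is in a class of $\F_{W_0}$, and each has a successor among $f_1,\dots,f_\ell$.

Starting from $f_0$, follow such successors until some fork $f\neq f_0$ is repeated. For each fork
$(u,z,z')$ on this walk, send $z$ to $S$ and $u$ to the class of the next fork. For the fork $f$,
also send $z'$ to $S$. The class of $f$ loses and receives two vertices. The class $W_0$ loses one
and receives none. Every other class on the walk loses and receives one. As there are no clashes,
this is a $W_0$-transfer of size at most $2\ell+3$, contrary to ($**$).
\end{proof}

Call $(u,W)\in S\times\B$ \emph{regular} if $d(u,W)=2$ and all neighbours of $u$ in $W$ are tight.
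By Claim~\ref{c2}, at most $2\gamma n$ pairs are not regular. Call $u\in S$ \emph{typical} if it
lies in at least $0.9b$ regular pairs. At most $20\gamma r/\eps$ vertices of $S$ are not typical,
and they have at most $40\gamma n/\eps$ neighbours in total.

Let $S'$ be the set of typical vertices in big components of $S$, so $|S'|\geq\beta r/2$. If
$u\in S'$ and $(u,W)$ is regular, then $u$ has two distinct neighbours in $W$. Indeed, if it had
only one, then exchanging $u$ with it would lower $\Phi(S)$ without raising $\Phi(W)$. The regular
pairs at $S'$ involve at least $0.4\beta\eps n$ tight vertices. So one of these, say $z\in W$, has
two distinct typical neighbours $u,u'\in S$ with $u\in S'$.

For at least $0.7b$ classes $W'\in\B\setminus(\F_W\cup\{W\})$, both $(u,W')$ and $(u',W')$ are
regular. In such a class, $z$ is adjacent to every neighbour $z'$ of $u$. Otherwise we could send
$z$ and $z'$ to $S$ and $u$ to $W'$, contrary to ($**$). The same holds for $u'$. By Claim~\ref{c1}
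and (\ref{rigid}), $d(z,B)<2.1b$. So in one of these classes $W'$, the vertices $u$ and $u'$ have
only two neighbours $z_1,z_2$ between them.

Then $\{u,u',z_1,z_2\}$ is a component of the bipartite multigraph between $S$ and $W'$. Exchanging
$\{u,u'\}$ with $\{z_1,z_2\}$ gives an equitable colouring in which $\Phi(S)$ is smaller and
$\Phi(W')$ is no larger. This contradiction proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{colour}}\label{secsearch}
\subsection{Two potentials}
Fix $0<\zeta<1/10$ such that Lemma~\ref{transfer} holds with $1/4$ and $2\zeta$ in the roles of
$\eps$ and $\eta$. Put $\alpha:=\zeta/2$ and $\xi:=\beta\zeta/10$, and choose
$$1/r\ll1/k_0\ll\eta,1/L\ll\eps\ll\xi,$$
where $L$ is an integer. Let $\theta:=\lceil4\beta r\rceil$. For a colouring define
$$\Psi_1:=\sum_W\Phi(W)\qquad\text{and}\qquad
\Psi_2:=\sum_W\left((\Phi(W)-\theta)^++\frac{\Phi(W)^2}{r^4}\right).$$
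An insertion raises either potential by at most $2$. It raises the quadratic part of $\Psi_2$ by at
most $3/r^3$.

\begin{lemma}\label{two}
Let $k\geq k_0$ and let $\C$ be an equitable colouring.
\begin{itemize}
\item[(i)] If $\C$ minimises $\Psi_1$, then at most $k/r^4$ of its classes are bad.
\item[(ii)] If $\C$ minimises $\Psi_2$ and at least $k/2$ of its classes have $\Phi\leq2\beta r$,
then all its classes have $\Phi\leq5\beta r$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{colour}]
At most $2\Phi(W)$ vertices of a forest $W$ lie in components of order at least $2K$. So it
suffices to find an equitable colouring in which every class has $\Phi\leq5\beta r=r/20$. Equitable
colourings exist by Lemma~\ref{forest}, and Lemma~\ref{few} deals with $k<k_0$.

Let $k\geq k_0$. By Lemma~\ref{two}(i), some equitable colouring has
$\Psi_2\leq\beta^2k/r^2+2k/r^3\leq2\beta^2k/r^2$. Hence a minimiser of $\Psi_2$ has at most $k/2$
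classes with $\Phi>2\beta r$. Now apply Lemma~\ref{two}(ii).
\end{proof}

\subsection{Moving the surplus}
We prove both parts of Lemma~\ref{two} with the same search.
\begin{itemize}
\item In \emph{setting (i)}, $\Psi:=\Psi_1$, $S$ is a bad class of $\C$, and every class is a
\emph{helper}.
\item In \emph{setting (ii)}, $\Psi:=\Psi_2$, $S$ is a class with $\Phi(S)>5\beta r$, and the
\emph{helpers} are the classes with $\Phi\leq2\beta r$.
\end{itemize}
Let $c$ be the centre of $S$. In both settings, uncolouring $c$ lowers $\Psi$ by at least
$\beta K$.

A \emph{state} is a colouring in which $S$ has become $S-c$, one \emph{large} class has $r+1$
vertices, and all other classes have $r$ vertices. We name the classes of a state after the classes
of $\C$ with the same labels. Unless a state is specified, a class means the set that it is in
$\C$.

We construct families $\R_0\subseteq\R_1\subseteq\cdots$ of classes. Each $W\in\R_i$ has a fixed
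state $\sigma_W$ in which it is large, and we write $W^*$ for that large class. Let $b_i:=|\R_i|$.
Let $Y_i$ be the set of all vertices that were uncoloured on the way to some $\sigma_W$ with
$W\in\R_i$, and put $B_i:=\bigcup\R_i\setminus Y_i$.

The family $\R_0$ consists of the classes that can be made large in one of two ways. Either we
insert $c$ directly, or we let $c$ replace a neighbour $v$ in a class $W\neq S$ with $d(c,W)=2$ and
then insert $v$. Since $d(c,S)\geq2$, the vertex $c$ is cheap to some other class, so $b_0\geq1$.

We now describe round $i$, which produces $\R_{i+1}$. A helper is \emph{fresh} if it is not in
$\R_i$ and is disjoint from $Y_i$. Let $W\in\R_i$ and $y\in B_i\cap W$. A \emph{step led by $y$} is
one of the following operations on $\sigma_W$, provided that its insertions are possible.
\begin{itemize}
\item[(S1)] Uncolour $y$ and insert it into another class.
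\item[(S2)] Take a fresh helper $H$ with $d(y,H)=2$ and a neighbour $v\in H$ of $y$. Uncolour $y$
and $v$, insert $y$ into $H$, and then insert $v$ into some class (possibly $H$).
\item[(S3)] Take a fresh helper $H$, a vertex $v\in H$ and a second vertex $y'\in B_i\cap W$.
Uncolour $y,y',v$, insert $y$ and $y'$ into $H$, and insert $v$ into $W$ as an isolated vertex.
\end{itemize}
The step \emph{reaches} $W'$ if it produces a state with large class $W'\notin\R_i$.

In setting (ii), call $W\in\R_i$ \emph{dangerous} if $\Phi(W^*)>\theta$. Call $y\in B_i\cap W$
\emph{usable} if $W$ is not dangerous or if $y$ lies in a big component of $W^*$. In setting (i),
no vertex is usable. Round $i$ is \emph{free} if the steps led by usable vertices reach at least
$\alpha b_i$ classes, and \emph{paid} otherwise. The \emph{leaders} of the round are the usable
vertices if it is free, and all vertices of $B_i$ if it is paid. We obtain $\R_{i+1}$ from $\R_i$
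by adding every class reached by a step led by a leader. For each new class, one such step defines
its state.

We stop with $\R_I$, where $I\geq1$ is least such that one of the following holds:
\begin{itemize}
\item[(a)] $b_I<(1+\alpha)b_{I-1}$;
\item[(b)] there have been $\lceil\sqrt K\rceil$ paid rounds;
\item[(c)] $I=r^2$.
\end{itemize}
In particular $(1+\alpha)^{I-1}\leq k$. The construction has the following properties.
\begin{itemize}
\item $|Y_i|\leq3b_i$ and $Y_i\cap S=\{c\}$.
\item For $W\in\R_i$, the state $\sigma_W$ leaves every vertex of $B_i$ in its original class. It
also leaves unaltered every class outside $\R_i$ that is disjoint from $Y_i$.
\item When a class enters $\R_0$ or is reached, it has undergone at most two insertions and at most
one of its vertices has been uncoloured.
\end{itemize}
For the last property, note that a class is no longer fresh once one of its vertices has been
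replaced.

\begin{claim}\label{cost}
Let $W\in\R_I$. No equitable colouring can be obtained from $\sigma_W$ by uncolouring vertices and
making at most $\sqrt K$ insertions.
\end{claim}
\begin{proof}
Let $\pi(W):=\Psi(\sigma_W)-1$ if $W$ is dangerous, and $\pi(W):=\Psi(\sigma_W)$ otherwise. For
$W\in\R_0$ we have $\pi(W)\leq\Psi(\C)-\beta K+4$. If the state of $W'$ is defined by a step from
$\sigma_W$, then $\pi(W')\leq\pi(W)+7$.

Suppose that this step is led by a usable vertex $y$, and consider the part
$\sum(\Phi-\theta)^+$ of $\Psi_2$. If $W$ is dangerous, then uncolouring $y$ lowers it by at least
$1$. Insertions into a fresh helper do not raise it, and nor does the insertion of an isolated
vertex. The one remaining insertion, if there is one, is into $W'$. It raises this part by at most
$1$, and only if $W'$ is dangerous. Hence $\pi(W')\leq\pi(W)+9/r^3$.

By (b) and (c), it follows that
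$\Psi(\sigma_W)\leq\Psi(\C)-\beta K+7\lceil\sqrt K\rceil+6$ for all $W\in\R_I$. This is less than
$\Psi(\C)-2\sqrt K$, so the claim follows from the minimality of $\C$.
\end{proof}

\begin{claim}\label{fewreached}
For $i<I$, at most $\eps k$ classes lie in $\R_i$ or are reached by a step led by a vertex of
$B_i$.
\end{claim}
\begin{proof}
Suppose not. For each such class $W$ take the corresponding state. Let $X$ consist of $c$ and, for
each $W$, the vertex of $W$ (if any) that was uncoloured on the way to its state. Then $X$ is
$\eta$-small, so by Lemma~\ref{transfer} one of these classes $W$ lies in $\A(X,\eta)$.

Let $\F$ consist of the classes other than $S$ and $W$ that are altered in the state of $W$. Since
$k\geq k_0$, we have $|\F|\leq2I+2\leq\eta k$. A $W$-transfer of size at most $1/\eta$ that avoids
$X\cup\bigcup\F$ can be performed in this state. It yields an equitable colouring, contrary to
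Claim~\ref{cost}.
\end{proof}

In particular $b_I\leq\eps k$. Let $\cH$ be the family of helpers that are not in $\R_I$ and are
disjoint from $Y_I$. These are fresh in every round, and $h:=|\cH|\geq k/2-4\eps k\geq k/3$. An
edge $yv$ is \emph{red} if $y\in B_i$ for some $i<I$, $v\in H\in\cH$ and $d(y,H)=2$.

Let $i<I$ and $y\in B_i\cap W$. By (S1) and Claims~\ref{cost} and~\ref{fewreached}, $y$ is cheap to
at most $\eps k$ classes of $\sigma_W$. So by Fact~\ref{degree},
\begin{equation}\label{red}
y\text{ sends at least }2(1-9\eps)h\text{ red edges, and at most }6\eps k\text{ other edges, to }\textstyle\bigcup\cH.
\end{equation}
Let $Z_i$ be the set of vertices in $\bigcup\cH$ that have a red edge to a leader of some round
$j\leq i$.

\begin{claim}\label{zsmall}
$|Z_{I-1}|\leq(1-\zeta)hr$.
\end{claim}
\begin{proof}
Otherwise $X:=(\bigcup\cH\setminus Z_{I-1})+c$ is $2\zeta$-small. As $h>k/4$, some $H\in\cH$ lies
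in $\A(X,2\zeta)$. Let $\F$ consist of the classes other than $S$ that lie in $\R_I$ or meet $Y_I$,
so $|\F|\leq4\eps k$. Take an $H$-transfer of size at most $1/(2\zeta)$ that avoids
$X\cup\bigcup\F$. Its start $v$ has a red edge to a leader $y$, lying in some $W\in\R_I$. In
$\sigma_W$, perform the transfer and move $y$ into $H-v$. This contradicts Claim~\ref{cost}.
\end{proof}

\begin{claim}\label{release}
Let $i<I$ and let $yv$ be red, with $y\in B_i$. Let $\R$ be a family that contains $\R_i$ and all
classes reached by steps led by $y$ in round $i$. Then $d(v,B_i)\leq2|\R|-1+\mu(yv)$, and $v$ is
cheap to at most $5|\R|$ classes of $\C$.
\end{claim}
\begin{proof}
Let $y\in W$. In $\sigma_W$, let $y$ replace $v$. By (S2) and Claim~\ref{cost}, $v$ now sends at
least two edges to every class outside $\R$. These classes contain no vertex of $B_i$ except
possibly $y$, which gives the first assertion. All but at most $|Y_i|+1\leq4|\R|$ of them are
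unaltered, which gives the second.
\end{proof}

\begin{claim}\label{growth}
$b_{i+1}\geq(1+\alpha)b_i$ for all $i<I$.
\end{claim}
\begin{proof}
We may assume that round $i$ is paid. Every $v\in\bigcup\cH$ has at most $2b_{i+1}$ red edges to
$B_i$. Indeed, apply Claim~\ref{release} with $\R=\R_{i+1}$. If one of these red edges is single,
this gives the bound at once. Otherwise their number is even and at most $2b_{i+1}+1$. By
(\ref{red}) and Claim~\ref{zsmall},
$$b_i(r-3)\cdot2(1-9\eps)h\leq2b_{i+1}(1-\zeta)hr,$$
and the claim follows.
\end{proof}

So the search stops because of (b) or (c).

\subsection{Proof of Lemma~\ref{two}(i)}
In setting (i) every round is paid, so $I=\lceil\sqrt K\rceil$. By Claim~\ref{growth},
\begin{equation}\label{start}
1\leq b_0\leq(1+\alpha)^{-\sqrt K}k<k/r^6,
\end{equation}
whichever bad class $S$ is used.

Suppose that more than $k/r^4$ classes are bad. Let $S$ be one of them, with centre $c$. By
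(\ref{start}) and Fact~\ref{degree}, $c$ has at least $k/2$ neighbours $v$ in classes $W\neq S$
with $d(c,W)=2$. Each such $v$ has $d(v,S)\geq3$, since otherwise exchanging $c$ and $v$ would
lower $\Psi_1$.

By averaging, some vertex $v$ arises in this way for at least $k/(2r^5)$ bad classes. By
Fact~\ref{degree}, $v$ is cheap to at least $k/(4r^5)$ classes. For any of these bad classes we
then have $b_0\geq k/(4r^5)-1$, contrary to (\ref{start}). \qed

\subsection{Proof of Lemma~\ref{two}(ii)}
Suppose that some class $S$ has $\Phi(S)>5\beta r$, and run the search in setting (ii).

\begin{claim}\label{new}
Let $L\leq i<I$. The usable vertices of round $i$ send at least $\xi b_in$ red edges to
$Z_i\setminus Z_{i-L}$.
\end{claim}
\begin{proof}
Call the vertices of $Z_{i-L}$ \emph{old}. By Claims~\ref{release} and~\ref{growth}, an old vertex
$v$ is cheap to at most $5b_{i-L+1}\leq\eps b_i$ classes of $\C$. By Fact~\ref{degree},
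$d(v,B_i)\leq2(1+\eps)b_i$, and $v$ sends at most $6\eps b_i$ edges to classes $W$ with
$d(v,W)\neq2$.

\smallskip
\noindent{\bf Case 1:} At most $\zeta b_i/4$ classes of $\R_i$ are dangerous.

By (\ref{red}), the usable vertices send at least $2(1-\zeta/4-10\eps)b_irh$ red edges. By
Claim~\ref{zsmall}, the old vertices receive at most $2(1+\eps)(1-\zeta)b_irh$ of them. This leaves
at least $\zeta b_irh\geq\xi b_in$.

\smallskip
\noindent{\bf Case 2:} More than $\zeta b_i/4$ classes of $\R_i$ are dangerous.

Let $W$ be dangerous. Recall that $W^*$ arose from $W$ with at most two insertions, and an
insertion never merges components. So $\Phi(W)\geq3\beta r$, and at least
$\theta-2K-2\geq3\beta r$ vertices lie in big components of both $W$ and $W^*$. Let $P$ be the set
of all such vertices in $B_i$, over all dangerous $W\in\R_i$. They are usable, and
$|P|\geq\beta\zeta b_ir/2$. By (\ref{red}) they send at least $\beta\zeta b_in/6$ red edges. It
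suffices to show that at most $13\eps b_in$ of these end at old vertices.

Consider the red edges $yv$ with $y\in P\cap W$ and $v$ old, and discard three kinds.
\begin{itemize}
\item Those with $d(v,W)\neq2$. There are at most $6\eps b_in$ of these.
\item Those for which the other edge from $v$ to $W$ is not a red edge to $B_i$. By (\ref{red})
there are at most $6\eps b_in+2k|Y_i|$ of these.
\item Those remaining ones for which $v$ is adjacent to a vertex that was inserted into $W^*$.
There are at most $8kb_i$ of these.
\end{itemize}
In total we have discarded at most $13\eps b_in$ edges. Suppose that an edge $yv$ is left, where
$v\in H\in\cH$. Let $y'v$ be the other edge from $v$ to $W$.

If $y'=y$, exchange $y$ and $v$ in $\C$. Both become isolated, so $\Phi(W)$ drops and $\Phi(H)$
does not rise. This contradicts the minimality of $\C$.

If $y$ and $y'$ are adjacent, they lie in the same big component of $W$. So one of them, say $y''$,
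has a further neighbour in $W$. Exchange $y''$ and $v$ in $\C$. Up to isomorphism, this deletes at
least one edge from a big component of $W$, so $\Phi(W)$ drops. Meanwhile $\Phi(H)$ rises by at
most $1$. Since $\Phi(W)\geq3\beta r>\Phi(H)+1$, strict convexity shows that $\Psi_2$ drops, again
a contradiction.

So $y$ and $y'$ are distinct and non-adjacent. Then (S3) gives a step led by the usable vertex $y$
that reaches $H$. This is impossible, as $H\notin\R_I$.
\end{proof}

Let $L\leq i<I$. Every vertex sends at most $2b_ir$ edges to $B_i$, so Claim~\ref{new} gives
$|Z_i\setminus Z_{i-L}|\geq\xi k/2$. If round $i$ is paid, then the steps led by usable vertices
reach fewer than $\alpha b_i$ classes. By Claim~\ref{release}, a vertex with a red edge to a usable
vertex then sends at most $5b_i$ edges to $B_i$. So in this case
$|Z_i\setminus Z_{i-L}|\geq\xi n/5$.

Each vertex lies in at most $L$ of the sets $Z_i\setminus Z_{i-L}$. Hence $I\leq L+2Lr/\xi<r^2$,
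and there are at most $L+5L/\xi<\sqrt K$ paid rounds. So neither (b) nor (c) holds, a
contradiction. \qed

\section{Proof of Lemma~\ref{embed}}\label{secembed}
We use two known results. El Sahili~\cite{els} proved that every tournament on $3t-3$ vertices
contains every oriented tree on $t\geq2$ vertices. In particular:

\begin{thm}[El Sahili~\cite{els}]\label{els}
Every tournament on at least $3t$ vertices contains every oriented forest on $t$ vertices.
\end{thm}

The second result is the lemma on paths of length three from the Balog--Szemer\'edi--Gowers
theorem; see~\cite[Corollary~6.20]{tv}.

\begin{lemma}\label{bsg}
For each $d>0$ there is a $\kappa>0$ with the following property. Every bipartite graph with
non-empty parts $P,U$ and at least $d|P||U|$ edges has sets $P'\subseteq P$ and $U'\subseteq U$
such that $|P'|\geq\kappa|P|$, $|U'|\geq\kappa|U|$, and any $p\in P'$ and $x\in U'$ are joined by
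at least $\kappa|P||U|$ walks of length three.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{embed}]
We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs}. First embed the
components of order greater than $3r^{1/4}$, using Theorem~\ref{els}. We are left with a forest $F$
and a tournament $T$ on $N\geq0.9r$ vertices each. Put $q:=\lceil N^{0.3}\rceil$. By adding edges
at isolated vertices, we may assume that every component of $F$ has between $2$ and $q$ vertices.
By reversing $F$ and $T$ if necessary, we may assume that at least half of the components have a
leaf of indegree one.

\smallskip
\noindent{\bf Building the absorber.}
Choose $m:=\lfloor N/(100q)\rfloor$ such components, and set aside one such leaf from each. At
least $N/3$ vertices of $T$ have outdegree at least $N/4$. Embed the rest of the $m$ components
among these vertices. Let $P$ be the set of images of the parents of the chosen leaves, and let $U$
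be the set of unused vertices. Each $p\in P$ has at least $N/5$ outneighbours in $U$.

Apply Lemma~\ref{bsg} to the graph of edges from $P$ to $U$. For an absolute constant $\kappa>0$,
we obtain $P_0\subseteq P$ with $|P_0|=2q$ and $U'\subseteq U$ with $|U'|\geq\kappa N$, such that
any $p\in P_0$ and $x\in U'$ are joined by at least $\kappa mN$ walks of length three.

For each $p'\in P\setminus P_0$ in turn, embed its leaf at a uniformly random unused outneighbour
$\ell(p')\in U$. Call $p'$ a \emph{switch} for $(p,x)\in P_0\times U'$ if $p'x$ and $p\,\ell(p')$
are edges of $T$. If $p'x\in E(T)$, then whatever the earlier choices, $p'$ is a switch with
probability at least $(|N^+(p)\cap N^+(p')\cap U|-m)/N$. These lower bounds sum to at least
$(\kappa mN-2qN-m^2)/N\geq\kappa m/2$. By Chernoff's bound and a union bound, we may assume that
every pair has at least $\kappa m/4\geq2q$ switches.

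\smallskip
\noindent{\bf Covering the remaining vertices.}
From now on, the number of unused vertices exceeds the total order of the untouched components by
exactly $2q$. At present at least $\kappa N/2$ vertices of $U'$ are unused. Embed components
outside $U'$ until fewer than $3q$ vertices outside $U'$ are unused.

Deal with each such vertex $v$ in turn. As $3q^2=o(N)$, it has at least $3q$ unused outneighbours
or at least $3q$ unused inneighbours in $U'$. Accordingly, place a source or a sink of a new
component at $v$, and embed the rest of that component among these neighbours. After this, all
unused vertices lie in $U'$. Embed the remaining components one at a time; Theorem~\ref{els}
applies because of the $2q$ spare vertices.

Finally, pair the $2q$ unused vertices with the vertices of $P_0$, and choose a different switch
$p'$ for each pair $(p,x)$. Use $\ell(p')$ as the leaf of $p$, and $x$ as the leaf of $p'$. This
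completes the embedding.
\end{proof}

\section{Concluding remarks}
One would like Theorem~\ref{treg} for all $r\geq3$, and Theorem~\ref{cdmt} for all $r\geq4$, with
no lower bound on $n$. We have not proved this. By Corollary~\ref{cor}, only finitely many pairs
$(r,n)$ are not covered. However, our argument needs $r$ to be large in an essential way, and we
have not computed $r_0$.

By the embedding results in~\cite{cdmt}, a positive answer to the next question would settle all
the remaining cases with $r\geq4$. For cubic graphs and $k=2$, the answer is positive by a theorem
of Esperet, Mazzuoccolo and Tarsi~\cite{emt}.

\begin{ques}
Does every multigraph on $rk$ vertices with maximum degree at most $2k-1$ have a partition into $k$
sets of size $r$, each inducing a disjoint union of paths on at most three vertices?
\end{ques}

\begin{thebibliography}{99}
\bibitem{cdkwy} Y. Chang, L. DeBiasio, H.A. Kierstead, S. Wei and J. Yan, The Hajnal--Szemer\'edi
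theorem in digraphs revisited, arXiv:2608.12207.
\bibitem{cdkm} A. Czygrinow, L. DeBiasio, H.A. Kierstead and T. Molla, An extension of the
Hajnal--Szemer\'edi theorem to directed graphs, \emph{Combin. Probab. Comput.} {\bf 24} (2015),
754--773.
\bibitem{cdmt} A. Czygrinow, L. DeBiasio, T. Molla and A. Treglown, Tiling directed graphs with
tournaments, \emph{Forum Math. Sigma} {\bf 6} (2018), e2.
\bibitem{deb} L. DeBiasio, A shortcut to the Hajnal--Szemer\'edi theorem, arXiv:2612.15724.
\bibitem{els} A. El Sahili, Trees in tournaments, \emph{J. Combin. Theory Ser. B} {\bf 92} (2004),
183--187.
\bibitem{emt} L. Esperet, G. Mazzuoccolo and M. Tarsi, Flows and bisections in cubic graphs,
\emph{J. Graph Theory} {\bf 86} (2017), 149--158.
\bibitem{gs} Y. Gao and S. Shan, Equitable tree coloring of graphs II, arXiv:2612.01948.
\bibitem{hs} A. Hajnal and E. Szemer\'edi, Proof of a conjecture of P. Erd\H{o}s, in
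\emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 601--623.
\bibitem{kk} H.A. Kierstead and A.V. Kostochka, A short proof of the Hajnal--Szemer\'edi theorem on
equitable colouring, \emph{Combin. Probab. Comput.} {\bf 17} (2008), 265--270.
\bibitem{lov} L. Lov\'asz, On decomposition of graphs, \emph{Studia Sci. Math. Hungar.} {\bf 1}
(1966), 237--238.
\bibitem{rrs} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for 3-uniform
hypergraphs, \emph{Combin. Probab. Comput.} {\bf 15} (2006), 229--251.
\bibitem{tv} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.
\bibitem{treg} A. Treglown, On directed versions of the Hajnal--Szemer\'edi theorem,
\emph{Combin. Probab. Comput.} {\bf 24} (2015), 873--928.
\bibitem{wang} H. Wang, Independent directed triangles in a directed graph, \emph{Graphs Combin.}
{\bf 16} (2000), 453--462.
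\end{thebibliography}
\end{document}
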